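\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{( #1 \vert #2 )}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ray}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Faber--Krahn inequality for the magnetic $p$-Laplacian]{Failure of the Faber--Krahn inequality for the magnetic $p$-Laplacian under a strong constant field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Magnetic $p$-Laplacian; Faber--Krahn inequality; strong magnetic field; lowest Landau level; entropy; symmetry breaking.}
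\subjclass[2020]{35P30 (35J92, 35P15, 49Q10, 81Q20)}

\begin{document}

\begin{abstract}
We study whether the disc minimizes, among planar sets of given area, the first eigenvalue of the problem
\[
 \left\{\begin{aligned}
 D_A^*\bigl(\abs{D_A u}^{p-2} D_A u\bigr) &= \lambda \abs{u}^{p-2}u &&\text{in } \Omega,\\
 u &= 0 &&\text{on } \partial\Omega,
 \end{aligned}\right.
\]
under a constant magnetic field \(b\). This is classical when \(b = 0\), and it is a theorem of Erd\H{o}s when \(p = 2\). We prove that it is false in general: for every \(p < 2\) close enough to \(2\), some ellipse has a smaller eigenvalue than the disc of the same area. The proof is an asymptotic analysis in which \(2 - p\) is exponentially small with respect to the flux, and the limiting problem is an entropy functional on the lowest Landau level. For every \(p \ge 2\), we show that the disc is optimal as long as its eigenvalue is at least \(b^{p/2}\).
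\end{abstract}

\maketitle

\section{Introduction}

The first Dirichlet eigenvalue of the \emph{magnetic \(p\)-Laplacian} on an open set \(\Omega \subset \R^2\) is
\begin{equation}
\label{eqEigenvalue}
 \lambda_p(\Omega, b) := \inf_{u \in C^\infty_c(\Omega; \C) \setminus \{0\}} \Ray_p(u),
 \qquad
 \Ray_p(u) := \frac{\int_{\R^2} \abs{D_A u}^p}{\int_{\R^2} \abs{u}^p}.
\end{equation}
Here \(p \in (1, \infty)\), the number \(b \ge 0\) is the strength of a constant magnetic field, \(A(x) := \frac{b}{2}(-x_2, x_1)\) is its vector potential and \(D_A u := \nabla u - iAu\) is the covariant derivative. If \(\Omega\) has finite area and \(\Omega^*\) is the centred disc of the same area, the \emph{Faber--Krahn inequality} is the statement that
\begin{equation}
\label{eqFK}
 \lambda_p(\Omega, b) \ge \lambda_p(\Omega^*, b).
\end{equation}
Since \(\lambda_p(t\Omega, b/t^2) = t^{-p}\lambda_p(\Omega, b)\), the field and the area enter this problem only through the \emph{flux}
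\[
 \Phi := \frac{b \abs{\Omega}}{2\pi}.
\]

Without a magnetic field, \eqref{eqFK} holds for every \(p\) by symmetrization \cite{PolyaSzego, Talenti}. This argument discards the phase of \(u\), so it does not apply when \(b > 0\). For \(p = 2\), L.~Erd\H{o}s proved \eqref{eqFK} for every \(b\) by keeping track of the circulation along the level lines of \(\abs{u}\) \cite{Erdos}; a quantitative version has been obtained in \cite{GhantaJungeMorin}. Magnetic operators with \(p \ne 2\) have been considered more recently \cite{CKLL, BaldelliBernini}. The dependence of \eqref{eqEigenvalue} on the geometry has been studied by D.~Krej\v{c}i\v{r}\'{\i}k and R.~Sannipoli, who gave bounds on the plane and on convex sets \cite{KrejcirikSannipoli}. As far as we know, the validity of \eqref{eqFK} under a magnetic field has not been decided for any \(p \ne 2\).

The two known cases suggest that \eqref{eqFK} holds for every \(p\) and every \(b\). Our main result is that it does not.

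\begin{theorem}
\label{theoremFailure}
There exists \(p_0 \in (1, 2)\) such that for every \(p \in (p_0, 2)\) and every \(b > 0\) there is an ellipse \(\Omega\) for which
\[
 \lambda_p(\Omega, b) < \lambda_p(\Omega^*, b).
\]
More precisely, given \(\theta \in (8, 10]\), this inequality holds for every large enough \(\Phi\) if
\[
 p = 2 - \theta\, \Phi^2 \e^{-\Phi}
\]
and if \(\Omega\) is the ellipse of flux \(\Phi\) whose axes have the ratio \(\sqrt{(1+s)/(1-s)}\), where \(s = \sqrt{2\log(\theta/8)/\Phi}\).
\end{theorem}

The counterexamples are thus smooth and convex, and they become round as \(p \to 2\).

The mechanism can be described informally as follows. When \(p = 2\), the groundstates on the plane form an infinite-dimensional space, the lowest Landau level. A distant boundary splits this level by exponentially small amounts \cite{Erdos, EKP, HelfferSundqvist, BLRS, BaurWeidl}, and the advantage of the disc in Erd\H{o}s's inequality is just as small. A change of the exponent splits the level too, by an amount proportional to \(2 - p\). When \(p < 2\), this second effect favours squeezed Gaussians over round ones. It compensates the cost of a slight elongation of the domain when \(\theta = 8\).

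The upper bound on ellipses follows from an explicit test function. The lower bound on the disc is harder, for two reasons. First, we do not know that the groundstates of the disc are radial, and a state with a vortex gains much more from the change of exponent than a slightly squeezed Gaussian does. We need therefore a global inequality for the limiting functional on the states with one vortex (proposition~\ref{propositionVortex}); this is the origin of the restriction \(\theta \le 10\). Second, when \(p < 2\) the energy does not control the quadratic form around which we expand, and we need a regularity estimate with polynomial dependence on the flux.

\bigbreak

Our second result goes in the opposite direction for \(p \ge 2\).

\begin{theorem}
\label{theoremValidity}
Let \(p \ge 2\), let \(b > 0\) and let \(\Omega \subset \R^2\) be a nonempty open set of finite area. If \(\lambda_p(\Omega^*, b) \ge b^{p/2}\), then
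\[
 \lambda_p(\Omega, b) \ge \lambda_p(\Omega^*, b).
\]
\end{theorem}

When \(p = 2\) the assumption is always satisfied, and we recover Erd\H{o}s's inequality. When \(p > 2\) it is an upper bound on the flux; by the diamagnetic inequality, it holds in particular if \(b^{p/2} \le \lambda_p(\Omega^*, 0)\). The proof combines the estimate of Erd\H{o}s on level lines \cite{Erdos} with a comparison argument for a Riccati equation.

Two ranges remain undecided. We do not know whether \eqref{eqFK} fails for every \(p \in (1, 2)\), and our \(p_0\) is not explicit. Nor do we know whether the assumption on the eigenvalue in theorem~\ref{theoremValidity} can be removed.

Throughout the paper, \(\scal{\cdot}{\cdot}\) is the real scalar product of \(\C^k \simeq \R^{2k}\), \(\norm{\cdot}_r\) is the norm of \(L^r(\R^2)\), \(B_r\) is a disc of radius \(r\) and \(\gamma\) is Euler's constant. Functions that vanish on the boundary of a set are extended by \(0\) outside.

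\section{Properties of the limiting functional}
\label{sectionLimiting}

\subsection{Definition of the limiting functional}

In sections~\ref{sectionLimiting} to~\ref{sectionFailure} we take \(b = 2\) and we write \(z = x_1 + ix_2\). If \(u\) and \(D_A u\) are square-integrable, we set
\begin{equation}
\label{eqQ}
 \Q(u) := \int_{\R^2} \abs{D_A u}^2 - 2\abs{u}^2 = \int_{\R^2} \abs{(2\partial_{\bar z} + z)u}^2.
\end{equation}
The kernel of \(\Q\) is the \emph{lowest Landau level}. It consists of the square-integrable functions \(v = f\e^{-\abs{z}^2/2}\) with \(f\) holomorphic, and it has the orthonormal basis
\[
 e_m(z) := \frac{z^m \e^{-\abs{z}^2/2}}{\sqrt{\pi\, m!}}, \qquad m \ge 0.
\]
For such a function \(v\) we have \(\Q(u + v) = \Q(u)\) and
\begin{equation}
\label{eqGradientLLL}
 \abs{D_A v}^2 = 2\abs{f' - \bar z f}^2 \e^{-\abs{z}^2}.
\end{equation}
The spectrum of \(D_A^* D_A\) on the plane is \(\{2, 6, 10, \dotsc\}\). The orthogonal projection \(P\) on the lowest Landau level therefore satisfies
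\begin{equation}
\label{eqGap}
 \Q(u) \ge 4\norm{u - Pu}_2^2.
\end{equation}

We set \(h(\xi) := \abs{\xi}^2 \log \abs{\xi}^2\) for \(\xi \in \C^k\), and we define the \emph{limiting functional}
\[
 \G(u) := \int_{\R^2} \tfrac{1}{2} h(D_A u) - h(u).
\]
For a normalized function in the lowest Landau level, this is the derivative of \(\Ray_p\) with respect to \(p\) at \(p = 2\). Its second term is the Wehrl entropy \cite{Lieb}, up to an additive constant. Reductions of weakly nonlinear problems to the lowest Landau level are well known for rotating condensates \cite{AftalionBlancNier}.

\subsection{Squeezed Gaussians}

For \(s \in [0, 1)\) we define
\[
 v_s(z) := \frac{(1 - s^2)^{1/4}}{\sqrt{\pi}}\, \e^{(sz^2 - \abs{z}^2)/2},
 \qquad
 \varphi_s(x) := (1 - s)x_1^2 + (1 + s)x_2^2.
\]
In the coordinates \((t, \alpha)\) given by \(\sqrt{1-s}\,x_1 = \sqrt{t}\cos\alpha\) and \(\sqrt{1+s}\,x_2 = \sqrt{t}\sin\alpha\), we have
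\begin{equation}
\label{eqCoordinates}
 \varphi_s = t, \qquad
 \abs{v_s}^2 \dif x = \frac{\e^{-t}}{2\pi}\dif t \dif\alpha, \qquad
 \tfrac{1}{4}\abs{\nabla\varphi_s}^2 = \abs{sz - \bar z}^2 = t(1 - s\cos 2\alpha).
\end{equation}

\begin{proposition}[Gain under squeezing]
\label{propositionSqueezing}
One has \(\G(e_0) = \log 2 - \gamma > 0\) and, as \(s \to 0\),
\[
 \G(v_s) = \G(e_0) + \frac{s^2}{4} + O(s^4).
\]
\end{proposition}

\begin{proof}
Let \(W := t(1 - s\cos 2\alpha)\). By \eqref{eqGradientLLL}, \(\abs{D_A v_s}^2 = 2W\abs{v_s}^2\), and thus
\[
 \G(v_s) = \int_{\R^2} \bigl(W\log(2W) + (W - 1)\log\abs{v_s}^2\bigr)\abs{v_s}^2.
\]
With respect to the probability measure \(\abs{v_s}^2 \dif x\), the functions \(W\), \((W - 1)t\) and \(W\log t\) have the means \(1\), \(1\) and \(1 - \gamma\). Since \(\log\abs{v_s}^2 + t\) is constant, we obtain
\[
 \G(v_s) = \log 2 - \gamma + \frac{1}{2\pi}\int_0^{2\pi} (1 - s\cos 2\alpha)\log(1 - s\cos 2\alpha)\dif\alpha.
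\]
We conclude by a Taylor expansion, since \(v_0 = e_0\).
\end{proof}

\subsection{States with one vortex}

On the disc, the competitors of the round Gaussian will be the combinations of \(e_0\) and \(e_1\).

\begin{proposition}[Gain due to one vortex]
\label{propositionVortex}
For every \(c_0, c_1 \in \C\),
\[
 \G(c_0 e_0 + c_1 e_1) \le \abs{c_0}^2 \G(e_0) + \abs{c_1}^2 \G(e_1).
\]
Moreover, \(\G(e_1) - \G(e_0) < \frac{3}{8}\).
\end{proposition}

We write \(\langle g \rangle := \int_0^\infty g(t)\e^{-t}\dif t\). The proposition will be deduced from the following comparison, which we prove by counting sign changes as in \cite{KarlinNovikoff}.

\begin{lemma}[Comparison of truncated moments]
\label{lemmaConvexOrder}
For every \(\tau \ge 0\),
\[
 N(\tau) := \bigl\langle \bigl((1 - t)^2 - \tau t\bigr)_+ \bigr\rangle - \bigl\langle (t - \tau)_+ \bigr\rangle \ge 0.
\]
\end{lemma}

\begin{proof}
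Since \(\langle (1-t)^2\rangle = \langle t \rangle = \langle 1 \rangle = 1\), we have \(N(0) = N'(0) = 0\). Moreover \(N(\tau) \to 0\) as \(\tau \to \infty\). If \(\tau = 2\cosh\omega - 2\) with \(\omega > 0\), the roots of \((1 - t)^2 = \tau t\) are \(t = \e^{\pm\omega}\), and
\[
 N''(\tau) = \sum_{t = \e^{\pm\omega}} \frac{t\e^{-t}}{\abs{1 - t^{-2}}} - \e^{-\tau}.
\]
Hence
\[
 1 + \e^{\tau} N''(\tau) = \frac{\exp(\omega + \e^{-\omega}) + \exp(-3\omega + \e^{\omega})}{\e^2\,(1 - \e^{-2\omega})}.
\]
Sums and products of log-convex functions are log-convex, so the right-hand side is a convex function of \(\omega\). It tends to \(\infty\) as \(\omega \to 0\) and as \(\omega \to \infty\). There exist thus \(0 < \tau_1 \le \tau_2\) such that \(N\) is convex on \([0, \tau_1]\), concave on \([\tau_1, \tau_2]\) and convex on \([\tau_2, \infty)\). The conditions at \(0\) and at \(\infty\) give \(N \ge 0\) on the first and last intervals, and concavity then gives \(N \ge 0\) on the middle one.
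\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionVortex}]
On the lowest Landau level \(\norm{D_A v}_2^2 = 2\norm{v}_2^2\), and therefore \(\G(cv) = \abs{c}^2\G(v)\) for every \(c \in \C\). The functional \(\G\) is also invariant under rotations and continuous on the span of \(e_0\) and \(e_1\). It is thus sufficient to consider \(v = \sqrt{1 - \beta}\,e_0 + \sqrt{\beta}\,e_1\) with \(\beta \in (0, 1)\). With \(t = \abs{z}^2\), we have \(\abs{v}^2 = U\e^{-t}/\pi\) and \(\abs{D_A v}^2 = 2W\e^{-t}/\pi\), where
\[
 U := \abs{\sqrt{1 - \beta} + \sqrt{\beta}\,z}^2,
 \qquad
 W := \abs{\sqrt{1 - \beta}\,\bar z - \sqrt{\beta}\,(1 - t)}^2.
\]

For \(X, Y > 0\), the Fourier series of the logarithm gives
\[
 F(X, Y) := \frac{1}{2\pi}\int_0^{2\pi} h\bigl(\sqrt{X} + \sqrt{Y}\e^{i\alpha}\bigr)\dif\alpha
 = (X + Y)\log\max(X, Y) + 2\min(X, Y).
\]
This can be rewritten as
\begin{equation}
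\label{eqAngular}
 F(X, Y) = (X + Y)\log X + 2Y + \int_X^\infty \frac{(\tau - X)(Y - \tau)_+}{\tau^2}\dif\tau.
\end{equation}
With respect to the measure \(\e^{-t}\dif x/\pi\), the functions \(U\), \(W\), \(tU\) and \(tW\) have the means \(1\), \(1\), \(1 + \beta\) and \(2 + \beta\). Therefore
\[
 \G(v) = \log 2 - 1 + \bigl\langle F\bigl((1 - \beta)t, \beta(1 - t)^2\bigr)\bigr\rangle - \bigl\langle F(1 - \beta, \beta t)\bigr\rangle.
\]
We insert \eqref{eqAngular}, replacing \(\tau\) by \(\beta t\tau\) in the first term and by \(\beta\tau\) in the second. Since \(\langle t\log t\rangle = \langle (1 - t)^2\log t\rangle = 1 - \gamma\), we obtain, with \(c := (1 - \beta)/\beta\),
\[
 \frac{\G(v) - \G(e_0)}{\beta} = \int_c^\infty \frac{(\tau - c)N(\tau)}{\tau^2}\dif\tau.
\]
By lemma~\ref{lemmaConvexOrder}, this quantity is nondecreasing with respect to \(\beta\). It is thus at most its limit \(\G(e_1) - \G(e_0)\) as \(\beta \to 1\), which is the first assertion.

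For \(\beta = 1\) we have \(U = t\) and \(W = (1 - t)^2\), so that
\[
\begin{split}
 \G(e_1) - \G(e_0)
 &= \bigl\langle (1 - t)^2\log(1 - t)^2\bigr\rangle - 2(1 - \gamma)\\
 &= \frac{2}{\e}\Bigl(\int_0^\infty y^2\e^{-y}\log y\dif y + \int_0^1 y^2\e^{y}\log y\dif y\Bigr) - 2(1 - \gamma).
\end{split}
\]
The first integral is \(3 - 2\gamma\). In the second we use \(\e^y \ge 1 + y + y^2/2\), and we find
\[
 \G(e_1) - \G(e_0) \le \frac{2}{\e}\Bigl(3 - 2\gamma - \frac{1}{9} - \frac{1}{16} - \frac{1}{50}\Bigr) - 2(1 - \gamma) = 0.3698\ldots < \frac{3}{8}.\qedhere
\]
\end{proof}

\section{Expansion of the Rayleigh quotient}

In this section and the next two, \(\theta \in (8, 10]\) is fixed,
\[
 \delta := \theta\,\Phi^2\e^{-\Phi}, \qquad p := 2 - \delta,
\]
and all the asymptotics refer to \(\Phi \to \infty\). The constants \(C\) do not depend on \(\Phi\). We say that a function \(F : \R^2 \to \C^k\) depending on \(\Phi\) is \emph{moderate} if there exist \(r > 2\) and \(M > 0\), independent of \(\Phi\), such that
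\[
 \norm{F}_1 + \norm{F}_r = O(\Phi^M).
\]

\begin{lemma}[Expansion with respect to the exponent]
\label{lemmaExponent}
If \(\norm{u}_2 = 1\) and if \(u\) and \(D_A u\) are moderate, then \(\G(u) = O(\Phi^C)\) and
\[
 \Ray_p(u) = 2 + (1 + o(1))\Q(u) - \delta\,\G(u) + o(\delta/\Phi).
\]
\end{lemma}

\begin{proof}
For \(r > 2\) and \(\delta \le \frac{1}{2}\), we have \(\abs{\xi}^2 + \abs{h(\xi)} \le C(\abs{\xi} + \abs{\xi}^r)\) and, by Taylor's formula,
\[
 \bigl\lvert \abs{\xi}^{2 - \delta} - \abs{\xi}^2 + \tfrac{\delta}{2}h(\xi)\bigr\rvert \le C\delta^2(\abs{\xi} + \abs{\xi}^r).
\]
Hence \(\Q(u)\), \(\int h(u)\) and \(\int h(D_A u)\) are \(O(\Phi^C)\), and
\[
\begin{split}
 \Ray_p(u)
 &= \frac{2 + \Q(u) - \frac{\delta}{2}\int h(D_A u) + O(\delta^2\Phi^C)}{1 - \frac{\delta}{2}\int h(u) + O(\delta^2\Phi^C)}\\
 &= 2 + \bigl(1 + O(\delta\Phi^C)\bigr)\Q(u) - \delta\,\G(u) + O(\delta^2\Phi^C).
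\end{split}
\]
This proves the lemma because \(\delta\) decays faster than any power of \(\Phi\).
\end{proof}

Next we linearize the limiting functional. We set
\[
 \G'(v)[w] := \int_{\R^2} \tfrac{1}{2}\scal{\nabla h(D_A v)}{D_A w} - \scal{\nabla h(v)}{w},
 \qquad \nabla h(\xi) = 2(1 + \log\abs{\xi}^2)\xi.
\]
The second derivative of \(h\) is unbounded, but this only costs a logarithm. Indeed, \(\abs{D^2 h(\xi)} \le C(1 + \abs{\log\abs{\xi}})\), and for given \(\xi, \zeta \in \C^k\) there is \(t_0 \in \R\) such that \(\abs{t - t_0}\abs{\zeta} \le \abs{\xi + t\zeta} \le \abs{\xi} + \abs{\zeta}\) for every \(t \in [0, 1]\). Integrating along this segment, we get
\begin{equation}
\label{eqLogLipschitz}
 \abs{\nabla h(\xi + \zeta) - \nabla h(\xi)} \le C\abs{\zeta}\bigl(1 + \abs{\log\abs{\zeta}}\bigr),
\end{equation}
uniformly for \(\xi\) in a bounded set and \(\zeta \in \C^k\).

\begin{lemma}[Linearization of the limiting functional]
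\label{lemmaLinearization}
If \(\abs{v} + \abs{D_A v} \le C\e^{-\abs{z}^2/4}\) and if \(w\) and \(D_A w\) are moderate, then
\begin{gather*}
 \abs{\G'(v)[w]} \le C\bigl(\norm{w}_2^2 + \Q(w)\bigr)^{1/2},\\
 \abs{\G(v + w) - \G(v) - \G'(v)[w]} \le C(\log\Phi)\bigl(\norm{w}_2^2 + \Q(w)\bigr) + O(\Phi^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
We recall that \(\norm{D_A w}_2^2 = 2\norm{w}_2^2 + \Q(w)\). The first estimate is then the Cauchy--Schwarz inequality. For the second, we can assume that the exponent \(r\) is at most \(3\). By \eqref{eqLogLipschitz}, for bounded \(\xi\) and every \(L \ge 2\),
\[
\begin{split}
 \abs{h(\xi + \zeta) - h(\xi) - \scal{\nabla h(\xi)}{\zeta}}
 &\le C\abs{\zeta}^2\bigl(1 + \abs{\log\abs{\zeta}}\bigr)\\
 &\le C(\log L)\abs{\zeta}^2 + CL^{-(r-2)/2}(\abs{\zeta} + \abs{\zeta}^r),
\end{split}
\]
as one sees by distinguishing whether or not \(\abs{\zeta} \in [1/L, L]\). We take for \(L\) a large enough fixed power of \(\Phi\), and we integrate with \((\xi, \zeta) = (v, w)\) and with \((\xi, \zeta) = (D_A v, D_A w)\).
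\end{proof}

\section{Asymptotics of the eigenvalues}

\subsection{Upper bound on ellipses}

Given \(\sigma > 0\), we set for large \(\Phi\)
\[
 s := \sqrt{2\sigma/\Phi}, \qquad T := \Phi\sqrt{1 - s^2}, \qquad \Omega_\sigma := \{x \in \R^2 : \varphi_s(x) < T\}.
\]
The ellipse \(\Omega_\sigma\) has the area \(\pi\Phi\), and thus the flux \(\Phi\).

\begin{proposition}[Upper bound on the eigenvalue of ellipses]
\label{propositionUpper}
For every \(\sigma > 0\),
\[
 \lambda_p(\Omega_\sigma, 2) \le 2 - \delta\,\G(e_0) + 4\Phi\e^{-\Phi}\Bigl(\e^\sigma - \frac{\theta\sigma}{8} + o(1)\Bigr).
\]
\end{proposition}

As in the linear theory \cite{Erdos, HelfferSundqvist, BLRS}, we cut off a function of the lowest Landau level in a boundary layer.

\begin{proof}
The function \(\tilde u := (1 - \e^{\varphi_s - T})_+ v_s\) belongs to \(W^{1,p}_0(\Omega_\sigma; \C)\). By \eqref{eqQ} and \eqref{eqCoordinates},
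\[
 \Q(\tilde u) = \int_{\Omega_\sigma} \e^{2(\varphi_s - T)}\abs{\nabla\varphi_s}^2\abs{v_s}^2 = 4\int_0^T t\e^{t - 2T}\dif t \le 4T\e^{-T}
\]
and
\[
 \norm{\tilde u - v_s}_2^2 = \int_0^\infty \min(1, \e^{2(t - T)})\e^{-t}\dif t \le 2\e^{-T}.
\]
We set \(u := \tilde u/\norm{\tilde u}_2\) and \(w := u - v_s\). Since \(T = \Phi - \sigma + o(1)\), we have
\[
 \Q(w) = \Q(u) \le 4\Phi\e^{-\Phi}(\e^\sigma + o(1)), \qquad \norm{w}_2^2 = O(\e^{-\Phi}).
\]
The functions \(u\), \(D_A u\), \(w\) and \(D_A w\) are moderate. By lemma~\ref{lemmaLinearization} and proposition~\ref{propositionSqueezing},
\[
 \G(u) = \G(v_s) + O(\Phi^{-2}) = \G(e_0) + \frac{\sigma}{2\Phi} + O(\Phi^{-2}).
\]
We conclude with lemma~\ref{lemmaExponent}, because \(\delta\sigma/(2\Phi) = 4\Phi\e^{-\Phi}\,\theta\sigma/8\).
\end{proof}

\subsection{Lower bound on the disc}

We now consider the centred disc \(B_R\) of flux \(\Phi\), whose radius is \(R := \sqrt{\Phi}\).

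\begin{proposition}[Lower bound on the eigenvalue of the disc]
\label{propositionLower}
One has
\[
 \lambda_p(B_R, 2) \ge 2 - \delta\,\G(e_0) + 4\Phi\e^{-\Phi}\bigl(1 - o(1)\bigr).
\]
\end{proposition}

The first ingredient measures how the boundary penalizes the different angular momenta. Its coefficients agree with the known asymptotics of the linear eigenvalues \cite{BLRS, BaurWeidl}; we give a direct proof of the form that we need.

\begin{lemma}[Splitting of the lowest Landau level by the boundary]
\label{lemmaSplitting}
Let \(u \in W^{1,2}_0(B_R; \C)\) with \(\norm{u}_2 = 1\), let \(c_m := \int_{\R^2} u\,\bar e_m\) and let \(w := u - c_0 e_0 - c_1 e_1\). Then, uniformly with respect to \(u\),
\[
 \Q(u) \ge (1 - o(1))\,4\Phi\e^{-\Phi}\Bigl(1 + \Phi\abs{c_1}^2 + \frac{\Phi^2}{2}\norm{w}_2^2\Bigr).
\]
\end{lemma}

\begin{proof}
We define
\[
 k_m(t) := \int_0^1 y^m\e^{-ty}\dif y \le \frac{m!}{t^{m+1}},
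 \qquad
 \varepsilon_m := 4\Bigl(\int_0^\Phi k_m(t)\e^t\dif t\Bigr)^{-1}.
\]
The sequence \((\varepsilon_m)_{m \ge 0}\) is increasing. For each fixed \(m\) we have \(t^{m+1}k_m(t) \to m!\) as \(t \to \infty\), and thus
\begin{equation}
\label{eqEpsilon}
 \varepsilon_m = (1 + o(1))\frac{4\Phi^{m+1}\e^{-\Phi}}{m!}.
\end{equation}

The smooth function \(K_m(z) := \bar z^{m+1}k_m(\abs{z}^2)\) satisfies \(\partial_{\bar z}K_m = \bar z^m\e^{-\abs{z}^2}\). Writing \(u = f\e^{-\abs{z}^2/2}\) and integrating by parts, we get
\[
 \sqrt{\pi\,m!}\;c_m = -\int_{B_R} \bigl(\e^{-\abs{z}^2/2}\partial_{\bar z}f\bigr)\bigl(\e^{\abs{z}^2/2}K_m\bigr).
\]
The functions \(\e^{\abs{z}^2/2}K_m\) are mutually orthogonal in \(L^2(B_R)\), and
\[
 \int_{B_R} \e^{\abs{z}^2}\abs{K_m}^2 = \pi\int_0^\Phi t^{m+1}k_m(t)^2\e^t\dif t \le \frac{4\pi\,m!}{\varepsilon_m}.
\]
Since \(\Q(u) = 4\int_{B_R} \e^{-\abs{z}^2}\abs{\partial_{\bar z}f}^2\), Bessel's inequality yields
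\[
 \Q(u) \ge \sum_{m \ge 0}\varepsilon_m\abs{c_m}^2
 \ge \varepsilon_0\abs{c_0}^2 + \varepsilon_1\abs{c_1}^2 + \varepsilon_2\bigl(\norm{w}_2^2 - \norm{u - Pu}_2^2\bigr).
\]
By \eqref{eqGap} and the identity \(\abs{c_0}^2 + \abs{c_1}^2 + \norm{w}_2^2 = 1\), it follows that
\[
 (1 + \varepsilon_2/4)\,\Q(u) \ge \varepsilon_0 + (\varepsilon_1 - \varepsilon_0)\abs{c_1}^2 + (\varepsilon_2 - \varepsilon_0)\norm{w}_2^2,
\]
and we conclude by \eqref{eqEpsilon}.
\end{proof}

The second ingredient is the regularity of groundstates. By the Rellich theorem, \(\Ray_p\) achieves its infimum on \(W^{1,p}_0(B_R; \C) \setminus \{0\}\).

\begin{lemma}[Higher integrability of groundstates]
\label{lemmaRegularity}
There exist \(r > 2\) and \(C > 0\) such that, if \(\Phi\) is large enough and \(\lambda_p(B_R, 2) \le 2\), every minimizer \(u\) of \(\Ray_p\) on \(W^{1,p}_0(B_R; \C) \setminus \{0\}\) satisfies
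\[
 \norm{u}_r + \norm{D_A u}_r \le \Phi^C\norm{u}_2.
\]
\end{lemma}

We shall rely on the self-improvement of reverse H\"older inequalities.

\begin{lemma}[{Gehring's lemma \cite{Gehring}, \cite[chapter~V, proposition~1.1]{Giaquinta}}]
\label{lemmaGehring}
For every \(K > 0\) there exist \(\nu \in (1, 2]\) and \(C > 0\) with the following property. If \(g \in L^1(\R^2)\) and \(g_0 \in L^2(\R^2)\) are nonnegative and satisfy
\[
 \fint_{B_\rho} g \le K\Bigl(\fint_{B_{2\rho}} g^{2/3}\Bigr)^{3/2} + K\fint_{B_{2\rho}} g_0
\]
for all concentric discs \(B_\rho \subset B_{2\rho}\), then for all such discs
\[
 \Bigl(\fint_{B_\rho} g^\nu\Bigr)^{1/\nu} \le C\fint_{B_{2\rho}} g + C\Bigl(\fint_{B_{2\rho}} g_0^\nu\Bigr)^{1/\nu}.
\]
\end{lemma}

\begin{proof}[Proof of lemma~\ref{lemmaRegularity}]
We can assume that \(R \ge 1\), \(p \in [\frac{3}{2}, 2]\) and \(\norm{u}_p = 1\). The constants below depend neither on \(p\) nor on \(R\). Since \(\abs{\nabla u} \le \abs{D_A u} + R\abs{u}\), we have \(\norm{\nabla u}_p \le CR\). By H\"older's inequality on \(B_R\) and the Sobolev inequality \(\norm{u}_6 \le C\norm{\nabla u}_{3/2}\), we also have \(\norm{u}_6 \le CR^C\).

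Let \(B_\rho\) be a disc with an arbitrary centre. We take a cut-off function \(\chi\) with values in \([0,1]\), equal to \(1\) on \(B_\rho\), supported in the concentric disc \(B_{3\rho/2}\) and such that \(\abs{\nabla\chi} \le C/\rho\). We set \(c := \fint_{B_{2\rho}} u\) if \(B_{3\rho/2} \subset B_R\), and \(c := 0\) otherwise. Testing the Euler--Lagrange equation against \(\chi^2(u - c)\), we get
\[
 \int \chi^2\abs{D_A u}^p \le \int \chi\abs{D_A u}^{p-1}\bigl(R\abs{c} + 2\abs{\nabla\chi}\abs{u - c}\bigr) + 2\int \chi^2\abs{u}^{p-1}\abs{u - c}.
\]
Since \(\chi^{p/(p-1)} \le \chi^2\), Young's inequality gives
\[
 \fint_{B_\rho}\abs{\nabla u}^p \le \frac{C}{\rho^p}\fint_{B_{2\rho}}\abs{u - c}^p + CR^p\fint_{B_{2\rho}}\abs{u}^p.
\]
If \(B_{3\rho/2} \not\subset B_R\), then \(u\) vanishes on a half-disc of radius \(\rho/2\) contained in \(B_{2\rho}\). In both cases we have thus, by the Sobolev--Poincar\'e inequality,
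\[
 \Bigl(\fint_{B_{2\rho}}\abs{u - c}^p\Bigr)^{\frac{1}{p}}
 \le \Bigl(\fint_{B_{2\rho}}\abs{u - c}^2\Bigr)^{\frac{1}{2}}
 \le C\rho\fint_{B_{2\rho}}\abs{\nabla u}
 \le C\rho\Bigl(\fint_{B_{2\rho}}\abs{\nabla u}^{\frac{2p}{3}}\Bigr)^{\frac{3}{2p}}.
\]
Lemma~\ref{lemmaGehring} therefore applies to \(g = \abs{\nabla u}^p\) and \(g_0 = R^p\abs{u}^p\) with a universal constant \(K\). On the disc \(B_R\) it gives \(\norm{\nabla u}_{p\nu} \le CR^C\), where \(\nu \in (1, 2]\) is universal.

We set \(r := 1 + \nu\), so that \(2 < r \le p\nu\) when \(\Phi\) is large. By H\"older's inequality on \(B_R\), we obtain \(\norm{u}_r + \norm{D_A u}_r \le CR^C\) and \(1 = \norm{u}_p \le CR^C\norm{u}_2\), and the lemma follows.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionLower}]
Since \(\G(e_0) > 0\) and \(\Phi\e^{-\Phi} = o(\delta)\), we only need to consider the values of \(\Phi\) for which \(\lambda_p(B_R, 2) \le 2\). Let \(u\) be a minimizer with \(\norm{u}_2 = 1\). By lemma~\ref{lemmaRegularity}, the functions \(u\) and \(D_A u\), which vanish outside \(B_R\), are moderate. By lemma~\ref{lemmaExponent},
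\begin{equation}
\label{eqLowerStart}
 \lambda_p(B_R, 2) = 2 + (1 + o(1))\Q(u) - \delta\,\G(u) + o(\delta/\Phi).
\end{equation}
In particular \(\Q(u) = O(\delta\Phi^C)\), so that \(\Q(u)\) decays faster than any power of \(\Phi\).

We write \(u = v + w\) with \(v := c_0 e_0 + c_1 e_1\), in the notation of lemma~\ref{lemmaSplitting}. Then \(\Q(w) = \Q(u)\), and \(w\) and \(D_A w\) are moderate. By proposition~\ref{propositionVortex} and since \(\G(e_0) > 0\),
\begin{equation}
\label{eqZeroOrder}
 \G(v) \le \G(e_0) + \tfrac{3}{8}\abs{c_1}^2.
\end{equation}

We now estimate \(\G'(v)[w]\). The linear form \(\G'(c_0 e_0)\) is invariant under rotations, so it takes the same value on two functions that have the same average over rotations. This is the case for \(w\) and \(u - Pu\), whose difference is \(\sum_{m \ge 2} c_m e_m\). By lemma~\ref{lemmaLinearization} and \eqref{eqGap},
\[
 \abs{\G'(c_0 e_0)[w]} = \abs{\G'(c_0 e_0)[u - Pu]} \le C\,\Q(u)^{1/2};
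\]
here we use only the first estimate of that lemma, whose proof does not require moderateness. Moreover, by \eqref{eqLogLipschitz} with \(\zeta = c_1 e_1\) and with \(\zeta = c_1 D_A e_1\),
\[
 \abs{\G'(v)[w] - \G'(c_0 e_0)[w]} \le C\abs{c_1}\bigl(1 + \abs{\log\abs{c_1}}\bigr)\bigl(\norm{w}_2 + \Q(u)^{1/2}\bigr).
\]
Distinguishing whether or not \(\abs{c_1} \ge \Phi^{-3}\), we see that
\[
 \abs{c_1}\bigl(1 + \abs{\log\abs{c_1}}\bigr) \le C(\log\Phi)\abs{c_1} + C\Phi^{-2}.
\]
These bounds, together with \eqref{eqZeroOrder} and lemma~\ref{lemmaLinearization}, give
\[
 \G(u) \le \G(e_0) + \tfrac{3}{8}\abs{c_1}^2 + C(\log\Phi)\bigl(\abs{c_1}\norm{w}_2 + \norm{w}_2^2\bigr) + O(\Phi^{-2}).
\]

We insert this inequality and lemma~\ref{lemmaSplitting} in \eqref{eqLowerStart}. As \(4\Phi\e^{-\Phi} = 4\delta/(\theta\Phi)\), we find
\begin{multline*}
 \frac{\lambda_p(B_R, 2) - 2 + \delta\,\G(e_0)}{\delta} \ge \frac{4 - o(1)}{\theta\Phi}\\
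 + \Bigl(\frac{4}{\theta} - \frac{3}{8} - o(1)\Bigr)\abs{c_1}^2 - C(\log\Phi)\abs{c_1}\norm{w}_2 + \Bigl(\frac{2}{\theta} - o(1)\Bigr)\Phi\norm{w}_2^2.
\end{multline*}
Since \(\theta \le 10\), we have \(\frac{4}{\theta} - \frac{3}{8} \ge \frac{1}{40}\). Since also \((\log\Phi)^2 = o(\Phi)\), the quadratic form in \((\abs{c_1}, \norm{w}_2)\) on the second line is nonnegative for large \(\Phi\). This proves the proposition.
\end{proof}

\section{Proof of the failure of the inequality}
\label{sectionFailure}

The first theorem follows by comparing the two bounds.

\begin{proof}[Proof of theorem~\ref{theoremFailure}]
By scaling we can assume that \(b = 2\). We take \(\sigma := \log(\theta/8) > 0\), so that \(\Omega_\sigma\) is the ellipse of the statement and \(\Omega_\sigma^* = B_R\). By propositions~\ref{propositionUpper} and~\ref{propositionLower},
\[
 \limsup_{\Phi \to \infty}\frac{\lambda_p(\Omega_\sigma, 2) - \lambda_p(B_R, 2)}{4\Phi\e^{-\Phi}} \le (1 - \sigma)\e^\sigma - 1 < 0.
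\]
There exists thus \(\Phi_0\) such that the strict inequality holds for every \(\Phi \ge \Phi_0\). As \(\Phi\) runs through \([\Phi_0, \infty)\), the exponent \(p = 2 - \theta\Phi^2\e^{-\Phi}\) takes all the values of some interval \((p_0, 2)\).
\end{proof}

\section{Proof of the inequality for large eigenvalues}

In this section \(p \ge 2\) and \(b > 0\) are arbitrary. We write \(\Omega^* = B_R\), \(\lambda := \lambda_p(B_R, b)\) and \(V(r) := br/2\). For \(a \ge 0\), \(r \ge 0\) and \(\eta \in \R\), we define
\begin{gather*}
 L(a, r) := \begin{cases}
 (a^2 + V(r)^2)^{p/2} & \text{if } a \ge V(r),\\
 (2aV(r))^{p/2} & \text{if } a \le V(r),
 \end{cases}\\
 H(\eta, r) := \sup_{a \ge 0}\bigl(p\eta a - L(a, r)\bigr).
\end{gather*}
The function \(L\) is convex and continuously differentiable with respect to \(a\), and it satisfies \(L(0, r) = 0\) and \(L(a, r) \ge a^p\). Therefore \(H\) is nonnegative, continuous, and locally Lipschitz in \(\eta\) uniformly in \(r\).

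\begin{lemma}[Solution of a Riccati equation]
\label{lemmaRiccati}
If \(\lambda \ge b^{p/2}\), then there exists \(\eta \in C([0, R)) \cap C^1((0, R))\) such that \(\eta(0) = 0\) and
\begin{equation}
\label{eqRiccati}
 (r\eta)' = r\bigl(\lambda + H(\eta, r)\bigr) \qquad \text{in } (0, R).
\end{equation}
\end{lemma}

\begin{proof}
The contraction principle, applied to the integrated equation, gives a solution near \(0\). Let \([0, R_1)\) be its maximal interval of existence, and assume by contradiction that \(R_1 < R\). Since \(r\eta\) is increasing, we have then \(\eta(r) \to \infty\) as \(r \to R_1\).

We first compare \(\eta\) with \(\eta_0 := \frac{1}{p}\partial_a L(V, r) = 2^{(p-2)/2}V^{p-1}\). By convexity of \(L\), we have \(H(\eta_0, r) = (\frac{p}{2} - 1)(2V^2)^{p/2}\). By Young's inequality,
\[
 \frac{(r\eta_0)'}{r} = \frac{p}{2}\,b\,(2V^2)^{(p-2)/2} \le b^{p/2} + \Bigl(\frac{p}{2} - 1\Bigr)(2V^2)^{p/2} \le \lambda + H(\eta_0, r).
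\]
Gronwall's lemma, applied to \(r(\eta_0 - \eta)_+\), shows that \(\eta \ge \eta_0\) on \([0, R_1)\). The equation \((a^2 + V^2)^{(p-2)/2}a = \eta\) thus defines a continuous function \(a \ge V\), which satisfies
\[
 H(\eta, r) = p\eta a - (a^2 + V^2)^{p/2}.
\]

We take \(r_1 \in (0, R_1)\) and define a real radial function \(\psi\) on \(B_R\) by
\[
 \psi(r) := \begin{cases}
 \exp\bigl(-\int_0^r a\bigr) & \text{if } r \le r_1,\\
 \psi(r_1)(R - r)/(R - r_1) & \text{if } r_1 \le r \le R.
 \end{cases}
\]
In \(B_{r_1}\) we have, by \eqref{eqRiccati},
\[
 \abs{D_A\psi}^p - \lambda\psi^p = \bigl((a^2 + V^2)^{p/2} - \lambda\bigr)\psi^p = -\frac{(r\eta\psi^p)'}{r}.
\]
Since \(R - r_1 \ge R - R_1 > 0\), there is a constant \(C\) independent of \(r_1\) such that
\[
 \int_{B_R}\abs{D_A\psi}^p - \lambda\psi^p \le \bigl(C - 2\pi r_1\eta(r_1)\bigr)\psi(r_1)^p.
\]
This is negative when \(r_1\) is close to \(R_1\), which contradicts the definition of \(\lambda\).
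\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremValidity}]
Let \(u \in C^\infty_c(\Omega; \C) \setminus \{0\}\) and \(\rho := \abs{u}\). On the set \(\{\rho > 0\}\), the vector field \(J := \operatorname{Im}(\bar u D_A u)/\rho^2\) satisfies
\[
 \operatorname{curl} J = -b, \qquad \abs{D_A u}^2 = \abs{\nabla\rho}^2 + \rho^2\abs{J}^2.
\]
For \(t > 0\) we define \(\mu(t) := \abs{\{\rho > t\}}\) and \(r(t) := \sqrt{\mu(t)/\pi}\). The support of \(u\) is compact in \(\Omega\), so that \(\sup_{t > 0} r(t) < R\). By Sard's theorem, almost every \(t \in (0, \max\rho)\) is a regular value of \(\rho\). For such a value we set
\[
 m(t) := \int_{\{\rho = t\}}\frac{1}{\abs{\nabla\rho}} = -\mu'(t), \qquad
 I(t) := \int_{\{\rho = t\}}\abs{\nabla\rho}, \qquad
 a(t) := \frac{2\pi r(t)}{t\,m(t)}.
\]

We begin as in \cite{Erdos}. The isoperimetric and Cauchy--Schwarz inequalities give \(mI \ge (2\pi r)^2\), that is, \(\xi := I/(mt^2) \ge a^2\). By Stokes's theorem on \(\{\rho > t\}\),
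\[
 \bigl(2\pi rV(r)\bigr)^2 = (b\mu)^2 \le \Bigl(\int_{\{\rho = t\}}\abs{J}\Bigr)^2 \le I\int_{\{\rho = t\}}\frac{\abs{J}^2}{\abs{\nabla\rho}}.
\]
Therefore
\[
 \frac{1}{m}\int_{\{\rho = t\}}\frac{\abs{D_A u}^2}{\abs{\nabla\rho}} \ge t^2\Bigl(\xi + \frac{a^2V(r)^2}{\xi}\Bigr) \ge t^2L(a, r)^{2/p},
\]
where we have minimized over \(\xi \ge a^2\). Since \(p \ge 2\), Jensen's inequality and the definition of \(H\) imply that
\begin{equation}
\label{eqLevel}
 \int_{\{\rho = t\}}\frac{\abs{D_A u}^p}{\abs{\nabla\rho}} \ge m\,t^pL(a, r) \ge p\,t^{p-1}\,2\pi r\eta(r) - m\,t^pH(\eta(r), r),
\end{equation}
where \(\eta\) is given by lemma~\ref{lemmaRiccati}.

We define \(Z : [0, \pi R^2) \to \R\) by \(Z(\pi r^2) := 2\pi r\eta(r) - \lambda\pi r^2\). By \eqref{eqRiccati}, \(Z(0) = 0\) and \(Z'(\pi r^2) = H(\eta(r), r) \ge 0\). The function \(Z \circ \mu\) is thus nonincreasing, it vanishes for \(t \ge \max\rho\), and its derivative at the regular values is \(-mH(\eta(r), r)\). Consequently,
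\[
 \int_0^{\max\rho} m\,t^pH(\eta(r), r)\dif t \le \int_0^{\max\rho} p\,t^{p-1}Z(\mu(t))\dif t.
\]
Integrating \eqref{eqLevel} with the coarea formula, we conclude that
\[
 \int_\Omega\abs{D_A u}^p \ge \lambda\int_0^{\max\rho} p\,t^{p-1}\mu(t)\dif t = \lambda\int_\Omega\abs{u}^p.\qedhere
\]
\end{proof}

\end{document}
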